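\documentclass[11pt, a4paper]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[british]{babel}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}_{d-1}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\me}{\mathrm{e}}

\title{A short proof of lower bounds on kissing numbers and spherical codes in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{kissing number} $K(d)$ counts how many unit balls in $\bR^d$ can be placed in contact with a central unit ball without overlapping. We give a short and elementary proof of the bound
$$
K(d)\ge (1+o(1))\,\frac{\sqrt{3\pi}}{4\sqrt2}\,\log\frac{3}{2}\cdot d^{3/2}\cdot \Big(\frac{2}{\sqrt{3}}\Big)^{d}
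$$
of Gil Fern\'andez, Kim, Liu and Pikhurko, and of its extension to all spherical codes of acute angle. We show that the plain random greedy algorithm achieves these bounds, by following just two expectations. The geometry comes from the variance identity for centroids, which replaces the rearrangement inequalities of the original proof. The same geometric lemma also recovers their bounds for the hard sphere and hard cap models.
\end{abstract}

\section{Introduction}\label{sec:intro}

How many unit balls with pairwise disjoint interiors can touch one unit ball in $\bR^d$? The answer is the \emph{kissing number} $K(d)$. Its values for $d=1,2,3,4,8,24$ are $2$, $6$, $12$, $24$, $240$ and $196560$; the survey~\cite{BDM} gives the history of these results.

For large $d$, even the exponential order of $K(d)$ is unknown. Kabatjanski\u{\i} and Leven\v{s}te\u{\i}n~\cite{KL} proved that $K(d)\le 2^{(0.401\ldots+o(1))d}$, and the exponent was recently lowered slightly (see the account in~\cite{Wengiel}). In the other direction, the covering argument of Chabauty~\cite{Chabauty}, Shannon~\cite{Shannon} and Wyner~\cite{Wyner} gives $K(d)=\Omega(d^{1/2}(2/\sqrt3)^d)$. Jenssen, Joos and Perkins~\cite{JJP18} gained a factor of order $d$. Gil Fern\'andez, Kim, Liu and Pikhurko~\cite{GKLP} then multiplied the leading constant by $3.442\ldots$, obtaining the theorem that we reprove here.

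\begin{theorem}[\cite{GKLP}]\label{thm:kissing}
As $d\to\infty$,
$$K(d)\geq (1+o(1))\,\frac{\sqrt{3\pi}}{4\sqrt2}\,\log\frac{3}{2}\cdot d^{3/2}\cdot \Big(\frac{2}{\sqrt{3}}\Big)^{d}.$$
\end{theorem}

This is a special case of a result on spherical codes. A subset of the unit sphere $\Sd\subseteq\bR^d$ is a \emph{spherical code of angle $\theta$} if any two of its points are at angle at least $\theta$. Write $A(d,\theta)$ for the largest size of such a set. Considering the points of contact shows that $K(d)=A(d,\pi/3)$. Let $s$ be the uniform probability measure on $\Sd$, and let $s_d(\theta)$ be the measure of a cap of angular radius $\theta$. For fixed $\theta\in(0,\pi/2)$ we have the standard estimate
\begin{equation}\label{eq:cap}
s_d(\theta)=\frac{\int_0^\theta\sin^{d-2}x\dd x}{\int_0^\pi\sin^{d-2}x\dd x}=(1+o(1))\,\frac{\sin^{d-1}\theta}{\sqrt{2\pi d}\,\cos\theta}.
\end{equation}

The covering argument shows that every maximal code has at least $s_d(\theta)^{-1}$ points. To do better, it is enough to choose the points at random. Go through a sequence of independent uniform points of $\Sd$, and keep each one that is at angle at least $\theta$ from all points kept earlier. We call the outcome the \emph{random greedy code}. (In physics this process is known as random sequential addition, see e.g.~\cite{TUS}.) The inequality in the next theorem is from~\cite{GKLP}; the last sentence is a by-product of our proof.

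\begin{theorem}\label{thm:code}
For fixed $\theta\in(0,\pi/2)$ and $d\to\infty$,
$$A(d,\theta)\geq (1+o(1))\log\frac{\sin\theta}{\sqrt{2}\sin\frac{\theta}{2}}\cdot d\cdot s_d(\theta)^{-1}.$$
The same lower bound holds for the expected size of the random greedy code.
\end{theorem}

For $\theta=\pi/3$ the logarithm equals $\frac12\log\frac32$, while~\eqref{eq:cap} gives $s_d(\pi/3)^{-1}=(1+o(1))\frac{\sqrt{3\pi d}}{2\sqrt2}(2/\sqrt3)^d$. Hence Theorem~\ref{thm:code} implies Theorem~\ref{thm:kissing}.

\medskip

The paper~\cite{GKLP} also contains a Euclidean counterpart, which improves a bound from~\cite{JJP19}. Let $r_d$ be the radius of a ball of volume one in $\bR^d$. The \emph{hard sphere model of fugacity $\lambda$} on a set $S\subseteq\bR^d$ is the Poisson process of intensity $\lambda$ on $S$, conditioned on all its pairwise distances being at least $2r_d$. Let $\alpha_S(\lambda)$ be its expected size divided by $\vol(S)$.

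\begin{theorem}[\cite{GKLP}]\label{thm:euclid}
Given $\eps>0$, one can find $\delta>0$ and $d_0$ such that
$$\alpha_S(\lambda)\geq(\log\sqrt{2}-\eps)\cdot d\cdot 2^{-d}$$
for all $d\ge d_0$, all $\lambda\ge(1/\sqrt2-\delta)^d$ and all bounded measurable $S\subseteq\bR^d$ of positive volume.
\end{theorem}

We know of two earlier proofs of the bound in Theorem~\ref{thm:code}. The original one uses a Gibbs point process on the sphere and its spatial Markov property, a spherical rearrangement inequality of Baernstein and Taylor, and trigonometric estimates for intersections of caps. The other is the proof by Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS} of the stronger bound $A(d,\theta)\ge(\frac12+o(1))\,d\log d\cdot s_d(\theta)^{-1}$, which we do not recover. It discretises the sphere and runs a nibble, controlling all degrees and codegrees by martingale concentration and regularising the graph in each round. Kim, Liu and Tran~\cite{KLT} gave a short proof through independent sets in locally sparse graphs, in the spirit of~\cite{KLV}, but it yields only the smaller constant of~\cite{JJP18}.

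Our proof of Theorems~\ref{thm:kissing} and~\ref{thm:code} consists of the two lemmas in Section~\ref{sec:codes}. It needs only~\eqref{eq:cap} and the inequalities of Jensen and Cauchy--Schwarz. Lemma~\ref{lem:greedy} says that the greedy code is large if large sets contain few close pairs. Its counting step is that of Shearer~\cite{Shearer} for triangle-free graphs (see~\cite{LRZ,Davies} for extensions to sparse neighbourhoods), carried out directly on the sphere. Lemma~\ref{lem:geometry} says that large sets do contain few close pairs. The insight that this property, with the right threshold, gives the improved constant is due to~\cite{GKLP}. What we add is a proof of it in a few lines, valid for every finite measure on $\bR^d$: we count complete bipartite graphs as K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} did, and look at the centroids of the two sides.

Lemma~\ref{lem:geometry} is a fractional form of Jung's theorem~\cite{Jung}, by which a set of diameter $r$ lies in a ball of radius $r/\sqrt2$. For the chord length $r=2\sin\frac\theta2$, this radius is the quantity $\sqrt2\sin\frac\theta2$ in Theorem~\ref{thm:code}. Fractional and colourful versions of Jung's theorem were studied earlier by Akopyan~\cite{Akopyan}, and centroids of samples are a familiar tool in dimension-free convexity~\cite{ABMT}. For a different packing problem, Wengiel~\cite{Wengiel} also combines a greedy algorithm with a pair count based on a quadratic identity.

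Section~\ref{sec:hard}, which is not needed for Theorems~\ref{thm:kissing} and~\ref{thm:code}, derives Theorem~\ref{thm:euclid} and its spherical analogue from Lemma~\ref{lem:geometry}.

\section{Notation}\label{sec:notation}

Logarithms are natural. Asymptotic notation refers to $d\to\infty$, with the angle $\theta$ and an integer parameter $k$ fixed. We write $B_r(x)$ for the \emph{open} Euclidean ball of radius $r$ around $x\in\bR^d$. All sets are assumed measurable, and we exchange integrals of non-negative functions without comment.

Suppose that a distance $r>0$ and a finite measure $\mu$ on $\bR^d$ are given. Points $x,y$ \emph{conflict} if $\|x-y\|<r$. The measure of the set of conflicting ordered pairs in a set $T$ is
$$f(T):=\int_T\mu(T\cap B_r(x))\dd\mu(x).$$
We call $\mu$ \emph{$(\gamma,\eta)$-sparse} if
\begin{equation}\label{eq:sparse}
f(T)\le\gamma\,\mu(T)^2+\eta\,\mu(T)\qquad\text{for every set }T.
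\end{equation}
On the sphere we always take $\mu=s$ and $r=2\sin\frac\theta2$, so that two points conflict exactly when their angle is less than $\theta$.

\section{Kissing numbers and spherical codes}\label{sec:codes}

Fix $\theta\in(0,\pi/2)$ and put $p:=s_d(\theta)\le 1/2$.

\subsection{The random greedy code}

Let $v_0,v_1,\dots$ be independent uniform points of $\Sd$. Let $U_n$ be the set of points still available when $v_n$ arrives, starting with $U_0:=\Sd$. Thus, if $v_n\in U_n$, then we keep $v_n$ and put $U_{n+1}:=U_n\setminus B_r(v_n)$; otherwise $U_{n+1}:=U_n$.

The idea is that sparseness keeps the proportion of conflicting pairs among the available points from rising much above its initial value $p$. The available measure then decays no faster than about $1/(1+pn)$, and summing over $n$ produces a logarithm.

\begin{lemma}\label{lem:greedy}
Suppose that $s$ is $(\gamma,\eta)$-sparse, where $0<\gamma,\eta\le1/4$. Let $N$ be a positive integer and let $L:=\log(1+pN)$. Then the expected number $M$ of points kept among $v_0,\dots,v_{N-1}$ satisfies
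$$M\ge\frac{1-p-4\eta N}{1+4\gamma L}\cdot\frac Lp.$$
\end{lemma}

\begin{proof}
Let $m_n:=\bE[\,s(U_n)\,]$ and $f_n:=\bE[\,f(U_n)\,]$. Then $m_0=1$, $f_0=p$, $f_n\le pm_n$ and $M=\sum_{n<N}m_n$.

Condition on $U_n=U$, and write $T_v:=U\cap B_r(v)$ and $g(v):=s(T_v)$, so that $\int_Ug\dd s=f(U)$. If $v_n=v\in U$, then $U_{n+1}=U\setminus T_v$. This set has measure $s(U)-g(v)$ and, by inclusion--exclusion and~\eqref{eq:sparse},
$$f(U\setminus T_v)-f(U)=-2\int_{T_v}g\dd s+f(T_v)\le-2\int_{T_v}g\dd s+\gamma g(v)^2+\eta g(v).$$
Since conflict is symmetric, $\int_U\big(\int_{T_v}g\dd s\big)\dd s(v)=\int_Ug^2\dd s$. Integrating over $v\in U$ and then averaging over $U$, we obtain $m_{n+1}=m_n-f_n$ and
\begin{equation}\label{eq:step}
f_{n+1}\le(1+\eta)f_n-(2-\gamma)\,\bE\Big[\int_{U_n}g^2\dd s\Big]\le(1+\eta)f_n-(2-\gamma)\frac{f_n^2}{m_n},
\end{equation}
where the last step is the Cauchy--Schwarz inequality for $\bE\int_{U_n}$. Here $m_n\ge(1-p)^n>0$. Also $f_n>0$, since a set of positive measure meets some ball of radius $r/2$ in positive measure.

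Next we show that $t_n:=m_n^2/f_n$ cannot fall much below $t_0=1/p$. With $D:=f_n/m_n\le1/2$, we have $m_{n+1}=(1-D)m_n$, while~\eqref{eq:step} gives
$$f_{n+1}\le(1-2D+\gamma D+\eta)f_n\le(1-D)^2(1+4\gamma D+4\eta)f_n.$$
Hence $t_{n+1}\ge(1-4\gamma D-4\eta)t_n=(1-4\eta)t_n-4\gamma m_n$. By iteration, $t_n\ge(1-4\eta)^n/p-4\gamma M$ for $n<N$, and therefore
$$t_n-m_n\ge R:=\frac{1-4\eta N}{p}-4\gamma M-1.$$
If $R>0$, then for all $n<N$ we have
$$\frac1{m_{n+1}}-\frac1{m_n}=\frac1{t_n-m_n}\le\frac1R,$$
so $m_n\ge1/(1+n/R)$. As $R\le1/p$, it follows that
$$M\ge\int_0^N\frac{\mathrm{d}x}{1+x/R}=R\log(1+N/R)\ge RL.$$
The inequality $M\ge RL$ is trivial if $R\le0$. Solving it for $M$ gives the lemma.
\end{proof}

\subsection{Conflicts inside a set}

We now show that a measure is sparse if it gives little mass to every ball of radius slightly above $r/\sqrt2$.

\begin{lemma}\label{lem:geometry}
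Let $\mu$ be a finite measure on $\bR^d$, let $r,\gamma>0$ and let $k\ge2$ be an integer. Suppose that every open ball of radius $\ell:=\frac{k}{k-1}\cdot\frac r{\sqrt2}$ has measure at most $q$. Then $\mu$ is $(\gamma,\eta)$-sparse with $\eta:=2kq\gamma^{-k^2}$.
\end{lemma}

\begin{proof}
Take a set $T$ with $f(T)>\gamma\mu(T)^2$. It suffices to show that $\mu(T)\le\eta$, because then $f(T)\le\mu(T)^2\le\eta\mu(T)$.

Sample $x_1,\dots,x_k,y_1,\dots,y_k$ independently from the normalised restriction of $\mu$ to $T$. Let $E$ be the event that every $x_i$ conflicts with every $y_j$. Apply Jensen's inequality twice, conditioning first on $x_1,\dots,x_k$ and then on $y_1$:
$$\bP[E]\ge\bP[\,y_1\text{ conflicts with every }x_i\,]^k\ge\bP[\,y_1\text{ conflicts with }x_1\,]^{k^2}\ge\gamma^{k^2}.$$

Let $\bar x$ and $\bar y$ be the centroids of the two groups of $k$ points. If $E$ holds, then
$$\frac1k\sum_i\|x_i-\bar x\|^2+\frac1k\sum_j\|y_j-\bar y\|^2+\|\bar x-\bar y\|^2=\frac1{k^2}\sum_{i,j}\|x_i-y_j\|^2<r^2.$$
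So one of the $2k$ points is at distance less than $r/\sqrt2$ from the centroid of its own group. Since
$$x_i-\frac1{k-1}\sum_{j\ne i}x_j=\frac k{k-1}\,(x_i-\bar x),$$
and likewise for $y_i$, that point lies in the open ball of radius $\ell$ around the centroid of the \emph{other} $k-1$ points of its group. By independence, any given one of the $2k$ points does so with probability at most $q/\mu(T)$. Thus $\gamma^{k^2}\le\bP[E]\le2kq/\mu(T)$, that is, $\mu(T)\le\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:code}}\label{sec:proof}

Since $\theta<\pi/2$, we have $r/\sqrt2=\sqrt2\sin\frac\theta2<\sin\theta$. Fix any $k$ so large that $\ell:=\frac k{k-1}\sqrt2\sin\frac\theta2$ is less than $\sin\theta$, and write $\ell=\sin\varphi$ with $0<\varphi<\theta$.

If $z\in\bR^d$ and $x\in\Sd$ satisfy $\langle x,z\rangle\le\|z\|\cos\varphi$, then
$$\|x-z\|^2\ge1-2\|z\|\cos\varphi+\|z\|^2\ge\sin^2\varphi.$$
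Hence $B_\ell(z)\cap\Sd$ lies in a cap of angular radius $\varphi$, and has measure at most $q:=s_d(\varphi)$. By Lemma~\ref{lem:geometry}, the measure $s$ is $(\gamma,\eta)$-sparse with
\begin{equation}\label{eq:parameters}
\gamma:=d^{-2}\qquad\text{and}\qquad\eta:=2kd^{2k^2}q.
\end{equation}
Note that $\eta$ is exponentially small in $d$. Apply Lemma~\ref{lem:greedy} with $N:=\lfloor1/(d\eta)\rfloor$. By~\eqref{eq:cap},
$$L=\log(1+pN)=d\log\frac{\sin\theta}{\ell}+O(\log d).$$
Each of $p$, $\eta N$ and $\gamma L$ is $O(1/d)$. So the expected size of the random greedy code, and with it $A(d,\theta)$, is at least
$$(1+o(1))\,\frac Lp=(1+o(1))\log\frac{\sin\theta}{\ell}\cdot d\cdot s_d(\theta)^{-1}.$$
This holds for every large fixed $k$, and $\ell\to\sqrt2\sin\frac\theta2$ as $k\to\infty$. Theorem~\ref{thm:code} follows, and so does Theorem~\ref{thm:kissing}.\qed

\section{The hard sphere and hard cap models}\label{sec:hard}

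We treat two settings at once. In the Euclidean one, $S\subseteq\bR^d$ is a bounded set of positive volume, $\mu$ is Lebesgue measure restricted to $S$, $r=2r_d$ and $p=2^d$. In the spherical one, $S=\Sd$, $\mu=s$, $r=2\sin\frac\theta2$ and $p=s_d(\theta)$. In both, $\mu(B_r(v))\le p$ for all $v\in S$.

For $T\subseteq S$, let $X_T$ be the Poisson process on $T$ with intensity measure $\lambda\mu$, conditioned on no two of its points conflicting. Put $\alpha_S(\lambda):=\bE[\,|X_S|\,]/\mu(S)$. On the sphere, $X_S$ is the \emph{hard cap model}, and the analogue of Theorem~\ref{thm:euclid} reads as follows.

\begin{theorem}[\cite{GKLP}]\label{thm:cap}
Given $\theta\in(0,\pi/2)$ and $\eps>0$, one can find $\delta>0$ and $d_0$ such that, for all $d\ge d_0$ and $\lambda\ge(\sqrt2\sin\frac\theta2+\delta)^{-d}$,
$$\alpha_{\Sd}(\lambda)\ge\Big(\log\frac{\sin\theta}{\sqrt2\sin\frac\theta2}-\eps\Big)\cdot d\cdot s_d(\theta)^{-1}.$$
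\end{theorem}

\subsection{Local analysis}

We use the framework of~\cite{JJP18,JJP19,GKLP}, beginning with four standard facts.

\begin{lemma}\label{lem:facts}
Let $A\subseteq T\subseteq S$ and $\lambda>0$.
\begin{itemize}
\item[$(\mathrm{i})$] $\bP[\,X_T=\varnothing\,]\ge\me^{-\lambda\mu(T)}$.
\item[$(\mathrm{ii})$] $\bE[\,|X_T|\,]$ is non-decreasing in $\lambda$.
\item[$(\mathrm{iii})$] $\bE[\,|X_T\cap A|\,]=\lambda\int_A\bP[\,X_T\cap B_r(v)=\varnothing\,]\dd\mu(v)\le\lambda\mu(A)$.
\item[$(\mathrm{iv})$] Given $X_S\setminus A$, the set $X_S\cap A$ is distributed as $X_W$, where $W$ consists of the points of $A$ that conflict with no point of $X_S\setminus A$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P_j\subseteq T^j$ be the set of $j$-tuples in which no two entries conflict, and let $Z:=\sum_{j\ge0}\lambda^j\mu^j(P_j)/j!$, where the term $j=0$ equals $1$. Listed in random order, $X_T$ has density $\lambda^j/(j!\,Z)$ on $P_j$ with respect to the product measure $\mu^j$.

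Part (i) holds because $Z\le\me^{\lambda\mu(T)}$. For (ii), the derivative of $\bE[\,|X_T|\,]$ with respect to $\log\lambda$ is the variance of $|X_T|$. For (iii), symmetry gives
$$\bE[\,|X_T\cap A|\,]=\lambda\sum_{j\ge1}\frac{\lambda^{j-1}}{(j-1)!\,Z}\,\mu^j\big(P_j\cap(A\times T^{j-1})\big),$$
and it remains to fix the first coordinate $v$ and integrate over the others. For (iv), the parts of the unconditioned Poisson process inside and outside $A$ are independent. Given a conflict-free outer part, the union is conflict-free exactly when the inner part is a conflict-free subset of $W$.
\end{proof}

The next lemma takes the place of Lemma~\ref{lem:greedy}. Its proof goes through a local occupancy inequality in the sense of~\cite{DKPS}.

\begin{lemma}\label{lem:hard}
If $\mu$ is $(\gamma,\eta)$-sparse, where $\gamma,\eta>0$, then for all $\lambda,h>0$,
$$\alpha_S(\lambda)\ge\frac{h(1-\gamma h-\eta\lambda)}{p+h\me^h/\lambda}.$$
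\end{lemma}

\begin{proof}
We refer to the parts of Lemma~\ref{lem:facts}. First we show that every $T\subseteq S$ satisfies
\begin{equation}\label{eq:local}
\bE[\,|X_T|\,]+h\me^h\,\bP[\,X_T=\varnothing\,]\ge h(1-\gamma h-\eta\lambda).
\end{equation}
If $\lambda\mu(T)\le h$, this follows from (i). Otherwise, let $X'$ be the model on $T$ with the smaller fugacity $\lambda':=h/\mu(T)$. By the inequality in (iii), $X'$ meets $B_r(v)$ with probability at most $\lambda'\mu(T\cap B_r(v))$. So (ii), the equality in (iii) and~\eqref{eq:sparse} give
$$\bE[\,|X_T|\,]\ge\bE[\,|X'|\,]\ge\lambda'\mu(T)-(\lambda')^2f(T)\ge h(1-\gamma h-\eta\lambda),$$
which proves~\eqref{eq:local}.

By (iv), for each $v\in S$, inequality~\eqref{eq:local} remains true with $X_S\cap B_r(v)$ in place of $X_T$. Average it over $v\in S$. The first term averages to at most $p\,\alpha_S(\lambda)$, since each point of $X_S$ is counted for a set of $v$ of measure at most $p$. By (iii), the second term averages to $h\me^h\alpha_S(\lambda)/\lambda$.
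\end{proof}

\subsection{Proof of Theorems~\ref{thm:euclid} and~\ref{thm:cap}}

Fix a large integer $k$. In the Euclidean setting let $a:=2$, $b:=\frac k{k-1}\sqrt2$ and $q:=b^d$. In the spherical setting let $a:=\sin\theta$ and $b:=\frac k{k-1}\sqrt2\sin\frac\theta2$, with $q$ as in Section~\ref{sec:proof}. In both cases $b<a$, and Lemma~\ref{lem:geometry} shows that $\mu$ is $(\gamma,\eta)$-sparse for the parameters in~\eqref{eq:parameters}. Put
$$\lambda_0:=\frac1{d\eta}\qquad\text{and}\qquad h:=\log\frac{p\lambda_0}{d^2}=d\log\frac ab+O(\log d).$$
Then $\gamma h$ and $\eta\lambda_0$ are $O(1/d)$, and $h\me^h/\lambda_0=O(p/d)$. Moreover, $\lambda_0\le1/(dq)\le b^{-d}$ for large $d$, using~\eqref{eq:cap} in the spherical case. By Lemma~\ref{lem:facts}~(ii) and Lemma~\ref{lem:hard}, every $\lambda\ge b^{-d}$ satisfies
$$\alpha_S(\lambda)\ge\alpha_S(\lambda_0)\ge(1+o(1))\log\frac ab\cdot\frac dp,$$
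with an error term independent of $S$ and $\lambda$. Choose $k$ so that $\log\frac k{k-1}<\eps/2$. Then Theorem~\ref{thm:euclid} follows with $\delta:=1/\sqrt2-1/b$, and Theorem~\ref{thm:cap} follows with $\delta:=b-\sqrt2\sin\frac\theta2$.\qed

\end{document}
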